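\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cbar}{\overline{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\Large\bf A short proof of the characterization\\[2pt]
of sub-hyperbolic rational maps}\\[6pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Thurston's theorem decides which postcritically finite branched coverings of
the sphere are equivalent to rational maps. Cui and Tan, and Zhang and Jiang,
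proved that the same criterion holds when the postcritical set is infinite and
accumulates on finitely many attracting cycles.

We deduce their theorem from a single application of Thurston's. We compose
the given covering with the map of a dessin d'enfant drawn near the attracting
cycles. The composition is postcritically finite and still has no obstruction.
The rational map that realizes it contains a holomorphic copy of the
non-escaping dynamics of the original covering, and a standard surgery
finishes the construction.
\end{abstract}

Subject class [2020]: Primary 37F20; Secondary 37F31.

\section{Introduction}

Thurston's theorem \cite{DH} turns the construction of a postcritically finite
rational map into a question about curves on the sphere. It does not apply
when a critical orbit is infinite, as happens for most hyperbolic maps and for
all maps with a disconnected Julia set.

An extension to critical orbits that converge to attracting cycles was
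announced by Cui, Jiang and Sullivan \cite{CJS}. We know of two complete
proofs. Cui and Tan \cite{CT} develop a theory of repelling systems. They cut
such a system into pieces, realize the periodic pieces by the marked version of
Thurston's theorem, and reassemble them by means of the Gr\"otzsch inequality
and a reverse form of it. Zhang and Jiang \cite{ZJ} found a simpler proof, which
repeats Thurston's iteration in an infinite dimensional Teichm\"uller space.
They analyze short geodesics to obtain bounded geometry, and deduce strict
contraction from it.

In this paper we raise the degree of the map so as to make it postcritically
finite, and then use Thurston's theorem once, in its original form. The
construction of the rational map involves no decomposition, no estimate of
moduli or of lengths of geodesics, and no further Teichm\"uller theory.

\medskip
{\noindent\bf Statements}

Homeomorphisms and branched coverings are assumed to preserve orientation, and
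``attracting'' includes ``superattracting''. For a branched covering
$G:\cbar\to\cbar$ of degree at least $2$, let $\PP_G$ be the closure of the
union of the forward orbits of its critical values, and let $\PP_G'$ be the set
of accumulation points of $\PP_G$. Following \cite{CT}, call $G$ a {\bf
sub-hyperbolic semi-rational map} if $\PP_G'$ is finite, $G$ is holomorphic
near $\PP'_G$, and all cycles in $\PP_G'$ are attracting. Two such maps
$G_1,G_2$ are {\em c-equivalent} if there exist homeomorphisms $\phi,\psi$ of
$\cbar$ and a neighborhood $O$ of $\PP'_{G_1}$ such that:
\begin{enumerate}
\item[(a)] $\phi\circ G_1=G_2\circ\psi$;
\item[(b)] $\phi$ is holomorphic in $O$;
\item[(c)] $\phi$ and $\psi$ agree on $\PP_{G_1}\cup\ov O$ and are isotopic rel
this set.
\end{enumerate}
Then $\phi(\PP_{G_1})=\PP_{G_2}$. As $O$ can always be shrunk, this is an
equivalence relation. Thurston obstructions are recalled in \S\ref{defs}. We
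give a new proof of the following result.

\begin{theorem}[\cite{CT,ZJ}]\label{main}
A sub-hyperbolic semi-rational map $G$ with $\PP_G'\ne\emptyset$ is
c-equivalent to a rational map if and only if it has no Thurston obstruction.
The rational map is then unique up to M\"obius conjugacy.
\end{theorem}

Let $K_G$ be the set of points whose orbits do not converge to a cycle in
$\PP_G'$. The existence part of Theorem \ref{main} will come from:

\begin{theorem}\label{embed}
Let $G$ be a sub-hyperbolic semi-rational map with $\PP_G'\ne\emptyset$ and
without Thurston obstructions. Then $G$ is c-equivalent to a map $F$ that
coincides, in a neighborhood of $K_F$, with a postcritically finite rational
map.
\end{theorem}

The argument has five steps.
\begin{enumerate}
\item We build a branched covering $B$, equal to the identity away from
$\PP_G'$, such that $H=B\circ G$ is postcritically finite. Each point of
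$\PP_G'$ is replaced by a periodic arc $I_j$, which joins a critical periodic
point to a non-critical one (Lem.~\ref{pcf}).
\item By counting intersections with these arcs, we see that $H$ has no
obstruction. So $H$ is realized by a rational map $R$ (Prop.~\ref{unobs}).
\item The arcs $I_j$ are realized by closed internal rays of $R$
(Lem.~\ref{rays}).
\item We put the attracting cycles of $G$ back in place of these rays, and
obtain $F$ (\S\ref{back}).
\item Quasiconformal surgery makes $F$ rational (Prop.~\ref{straight}).
\end{enumerate}

{\noindent\bf Remarks.}
To our knowledge this reduction is new, but its ingredients have a history.
Collecting critical values by post-composition is Belyi's device \cite{Be};
DeMarco, Koch and McMullen \cite{DKM} use it to construct postcritically finite
maps. The map $B$ is a variant of the blowing up of an arc due to Pilgrim and
Tan \cite{PT}, and Step 2 adapts their method of keeping obstructions away from
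periodic arcs. Step 3 is in the spirit of the realization of spider legs by
rays \cite{HS}. Step 5 is Shishikura's principle \cite{Sh}, applied much as in
\cite[\S2]{CT}. Rational maps are also extracted from sub-systems of
postcritically finite ones, for another purpose, in \cite{CGZ}.

Necessity in Theorem \ref{main} is a case of a theorem of McMullen
\cite[Thm.~B.4]{Mc}, and uniqueness is attributed in \cite{CT} to earlier work
of Cui. We include short proofs of both, by standard arguments. No result of
\cite{CJS,CT,ZJ} is used. We do not reprove the further theorems of \cite{CT}
on repelling systems and on combinations.

\medskip
{\noindent\bf Organization.}
In \S\ref{reduce} we do Step 5, which reduces existence to Theorem
\ref{embed}. Steps 1--4 occupy \S\S\ref{construct}--\ref{back}. Necessity and
uniqueness are proved in \S\ref{rest}. The appendix states the standard facts
(A1)--(A4) about isotopies that we use.

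\section{Reducing to maps holomorphic near $K_G$}\label{reduce}

From now on $G$ is a sub-hyperbolic semi-rational map with
$\PP_G'\neq\emptyset$. The set $\PP_G'$ is the union of the limit sets of the
infinite critical orbits. The limit set of an orbit is mapped onto itself, and
here it is finite, so $G$ permutes $\PP_G'$. Hence $\PP_G'$ is a union of
attracting cycles, every infinite critical orbit converges to one of them, and
$K_G$ is compact.

\begin{proposition}\label{straight}
If $G$ is holomorphic in a neighborhood of $K_G$, then $G$ is c-equivalent to
a rational map.
\end{proposition}

\begin{proof}
Choose a compact set $C$, disjoint from $K_G\cup\PP_G'$, such that $G$ is
holomorphic near every point outside the interior of $C$. Choose an open
neighborhood $O$ of $\PP_G'$ with $\ov O\cap C=\emptyset$ and $G(O)\subset O$.
By compactness, $G^n(C)\subset O$ for some $n$.

Pulling back the complex structure by $G$ and uniformizing, we write
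$G=r\circ\xi$ with $r$ rational and $\xi$ a homeomorphism. This $\xi$ is
conformal wherever $G$ is holomorphic. The set $\PP_G\cap C$ is finite. So by
(A1), $\xi$ is isotopic rel $\PP_G\cup(\cbar\sm C)$ to a diffeomorphism
$\xi_1$, so close to $\xi$ that $G_1=r\circ\xi_1$ still satisfies
$G_1^n(C)\subset O$. The pair $(\mathrm{id},\xi_1^{-1}\circ\xi)$ is a
c-equivalence from $G$ to $G_1$.

The map $G_1$ is $M$-quasiregular for some $M$ and is holomorphic outside $C$.
Each of its orbits visits $C$ at most $n$ times. Spread the standard conformal
structure from $O$ to $\bigcup_l G_1^{-l}(O)$ by pulling back. Keep the
standard structure on the remaining set, which is completely invariant and
misses $C$. The resulting structure is $G_1$-invariant and has dilatation at
most $M^n$. The Measurable Riemann Mapping Theorem gives a quasiconformal map,
conformal on $O$, that conjugates $G_1$ to a rational map.
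\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{main}, using Theorem
\ref{embed}]
Apply Proposition \ref{straight} to the map $F$ given by Theorem \ref{embed}.
\end{proof}

\section{Making the map postcritically finite}\label{construct}

\subsection{Discs and arcs}

Write $\PP=\PP_G$ and $\PP_G'=\{a_1,\dots,a_k\}$. Define $j^+$ and $j^-$ by
$G(a_j)=a_{j^+}$ and $G(a_{j^-})=a_j$. For a family of sets indexed by $j$, the
same letter without index denotes the union.

Choose Jordan discs $U_j\subset\subset D_j$ around $a_j$, with the sets
$\ov{D_j}$ disjoint from each other and from $K_G$, such that
\begin{equation}\label{discs}
G(\ov{D_j})\subset U_{j^+},\qquad \PP\cap\ov D\subset U,\qquad
3\le\#(\PP\sm D)<\infty .
\end{equation}
To do so, take small round discs with $G(\ov{D_j})\subset D_{j^+}$ whose
boundaries avoid the countable set $\PP$, and let $U_j$ be slightly smaller
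than $D_j$. Fix a point $z_0\in\PP\sm D$.

Let $V$ be the finite set of those points of $U$ that are critical values of
$G$ or belong to $G(\PP\sm D)$. In each $U_j$ choose a short arc $I_j$, with
endpoints $p_j$ and $q_j$, such that $G$ is injective near $I_j$ and
$G(I_j)\cap V=\emptyset$. Set
$$\Q=(\PP\sm D)\cup\{p_1,q_1,\dots,p_k,q_k\}.$$

\subsection{The dessin}

Draw an arc $A_j$ that starts on $\partial U_j$ and then stays in $U_j$. It
first passes through all points of $V\cap U_j$, then reaches $G(p_{j^-})$, and
finally runs along $G(I_{j^-})$ to its tip $G(q_{j^-})$. We make
$$\La_j=\partial U_j\cup A_j$$
into a graph. Its vertices are the two ends of $A_j$, the point $G(p_{j^-})$,
the points of $V\cap U_j$, and one more point of $\partial U_j$. Color them
alternately black and white, with the tip white (Figure \ref{fig}).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95]
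\draw[dashed] (0,0) circle (2.3);
\draw (0,0) circle (1.8);
\draw (-1.8,0)--(0,0);
\draw[line width=1.6pt] (0,0)--(1.1,0);
\foreach \x in {-1.2,0,1.8} \fill (\x,0) circle (2.6pt);
\foreach \x in {-1.8,-0.6,1.1} \draw[fill=white] (\x,0) circle (2.6pt);
\node at (0.55,0.38) {\small $G(I_{j^-})$};
\node at (-0.9,-0.38) {\small $V\cap U_j$};
\node at (0,-1.45) {\small $\partial U_j$};
\node at (-2.25,1.7) {\small $\partial D_j$};
\draw[->] (2.8,0)--(4.2,0) node[midway,above] {$B$};
\draw[dashed] (7,0) circle (2.3);
\draw[line width=1.6pt] (6.4,0)--(7.6,0);
\fill (6.4,0) circle (2.6pt);
\draw[fill=white] (7.6,0) circle (2.6pt);
\node at (7,0.35) {\small $I_j$};
\node at (6.4,-0.38) {\small $p_j$};
\node at (7.6,-0.38) {\small $q_j$};
\node at (9.25,1.7) {\small $\partial D_j$};
\end{tikzpicture}
\caption{\it The graph $\La_j$. Every edge is mapped onto $I_j$, and the inner
face is wrapped over $\cbar\sm I_j$.}
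\label{fig}
\end{figure}

\begin{lemma}\label{B}
There is a branched covering $B:\cbar\to\cbar$ such that:
\begin{enumerate}
\item[\rm(a)] $B$ is the identity outside $D$, and maps $D_j\sm\ov{U_j}$
homeomorphically onto $D_j\sm I_j$;
\item[\rm(b)] $B$ maps each edge of $\La_j$ homeomorphically onto $I_j$, black
vertices to $p_j$ and white vertices to $q_j$, and its local degree at a vertex
is the valence of that vertex;
\item[\rm(c)] the critical values of $B$ are $z_0$ and the points $p_j,q_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual construction of the map of a dessin. Define $B$ on the edges
as in (b). The annulus $D_j\sm\ov{U_j}$ is bordered on the inside by two edges,
and the annulus $D_j\sm I_j$ by the two sides of $I_j$. So $B$ extends as in
(a). The inner face $U_j\sm A_j$ is a disc bordered by $2s$ sides of edges, for
some $s\ge2$, while $\cbar\sm I_j$ is a disc bordered by two. Map the first
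disc onto the second on the model of $z\mapsto z^s$, with critical value
$z_0$.

All these maps preserve orientation, so the two sides of an edge go to the two
sides of $I_j$. Hence $B$ is a branched covering, with the local degrees stated
in (b). Both $p_j$ and $q_j$ are critical values, because the two vertices on
$\partial U_j$ have different colors and valence at least $2$.
\end{proof}

\subsection{The map $H$}

Set $H=B\circ G$.

\begin{lemma}\label{pcf}
The map $H$ is postcritically finite, with $\PP_H=\Q$. It maps $I_j$
homeomorphically onto $I_{j^+}$. It sends $p_j$ to $p_{j^+}$ with local degree
$2$, and $q_j$ to $q_{j^+}$ with local degree $1$.
\end{lemma}

\begin{proof}
The arc $G(I_j)$ is the last edge of $A_{j^+}$. Its black end has valence $2$
and its white end has valence $1$. This proves the last two assertions.

A critical value of $G$, or a point of $G(\Q)$, either lies in $\PP\sm D$ or is
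a vertex of $\La$. In both cases $B$ sends it into $\Q$. Together with Lemma
\ref{B}(c), this shows that $\Q$ contains $H(\Q)$ and the critical values of
$H$. So $\PP_H\subset\Q$.

Conversely, $p_j$ and $q_j$ are critical values of $H$. A point of $\PP\sm D$
has the form $G^n(c)$ with $c$ critical and $n\ge1$. As $G(D)\subset D$, none
of $G(c),\dots,G^n(c)$ lies in $D$. So $G^n(c)=H^n(c)\in\PP_H$.
\end{proof}

\section{Thurston obstructions}

\subsection{Definitions and Thurston's theorem}\label{defs}

Let $f$ be a branched covering of $\cbar$. A Jordan curve in $\cbar\sm\PP_f$ is
{\em non-peripheral} if there are at least two points of $\PP_f$ on each side
of it. A {\em multicurve} $\G$ is a finite family of disjoint non-peripheral
curves, no two of them homotopic within $\cbar\sm\PP_f$. It is {\em stable} if,
for each $\g\in\G$, every non-peripheral component of $f^{-1}(\g)$ is homotopic
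to a curve of $\G$. The {\em transition matrix} $W=(w_{\g'\g})$ of $\G$ is
given by
$$w_{\g'\g}=\sum_\de\frac1{d_\de},\qquad d_\de=\deg(f:\de\to\g),$$
where $\de$ runs over the components of $f^{-1}(\g)$ homotopic to $\g'$. It
depends only on the homotopy classes of the curves. A {\em Thurston
obstruction} is a stable multicurve whose matrix has spectral radius at least
$1$.

\begin{theorem}[Thurston; {\cite[Thm.~1]{DH}}]\label{thurston}
Let $f$ be a postcritically finite branched covering with hyperbolic orbifold
(this holds whenever $\#\PP_f\ge5$) and without Thurston obstructions. Then
there are a rational map $R$ and homeomorphisms $\phi,\psi$ of $\cbar$, equal
on $\PP_f$ and isotopic rel $\PP_f$, such that $\phi\circ f=R\circ\psi$.
\end{theorem}

\subsection{The map $H$ is unobstructed}

\begin{proposition}\label{unobs}
If $G$ has no Thurston obstruction, then neither has $H$.
\end{proposition}

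\begin{proof}
Let $\De_j$ be the disc $U_j$ slit along the part of $A_j$ that goes from
$\partial U_j$ to $G(p_{j^-})$. Then
$$U\sm A\subset\De,\qquad G(I\sm\Q)\subset\De,\qquad \partial\De\subset\La .$$
The domain $\De_j$ is simply connected. It contains no critical value of $G$,
and only one point of $G(\Q)$, namely $G(q_{j^-})$. So each component of
$G^{-1}(\De_j)$ is a simply connected domain containing at most one point of
$\Q$. Therefore:
\begin{equation}\label{star}
\text{\em no non-peripheral curve in $\cbar\sm\Q$ is mapped into $\De$ by $G$.}
\end{equation}

For a non-peripheral curve $\g$ in $\cbar\sm\Q$, let $n(\g)$ be the least
number of points in which a Jordan curve homotopic to $\g$ meets $I$. Let $\G$
be a stable multicurve of $H$. By (A2) we may assume that
$\#(\g\cap I)=n(\g)$ for all $\g\in\G$. Write $\G=\G_0\sqcup\G_1$, where $\G_0$
consists of the curves with $n(\g)=0$.

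Fix $\g\in\G$, and let $\de$ run over the non-peripheral components of
$H^{-1}(\g)$. Since $H:I\to I$ is a bijection,
\begin{equation}\label{sum}
\sum_\de n(\de)\ \le\ \#\bigl(H^{-1}(\g)\cap I\bigr)\ =\ n(\g).
\end{equation}
Hence $\G_0$ is stable, and the matrix of $\G$ is block triangular, with
diagonal blocks the matrices $W_0$ of $\G_0$ and $W_1$ of $\G_1$. We show that
both blocks have spectral radius less than $1$.

\medskip
{\noindent\bf 1. Curves that cross the arcs.} Let $\g\in\G_1$. For each $\de$
as above,
$$n(\de)\ \le\ \#(\de\cap I)\ \le\ \#\bigl(\de\cap H^{-1}(I)\bigr)\ =\
d_\de\,n(\g).$$
Suppose that equality holds throughout. Then $\de$ meets $I$, so $G(\de)$ meets
$\De$. Also $\de\cap H^{-1}(I)\subset I\sm\Q$. Since $B(\La)=I$, it follows
that $G(\de)\cap\La\subset G(I\sm\Q)\subset\De$. So the connected set $G(\de)$
avoids $\partial\De$, and lies in $\De$. This contradicts \eqref{star}.

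Thus $n(\de)/d_\de<n(\g)$ for every $\de$. With \eqref{sum} this gives
$$\sum_\de\frac{n(\de)^2}{d_\de}\ <\ n(\g)^2 .$$
In other words, the positive row vector $u=(n(\g)^2)_{\g\in\G_1}$ satisfies
$uW_1<u$ in every entry. So $W_1$ has spectral radius less than $1$.

\medskip
{\noindent\bf 2. Curves that miss the arcs.} Each $\ov{D_j}\sm I_j$ is an
annulus free of $\Q$. So we may push the curves of $\G_0$ into
$$S=\cbar\sm(\ov D\cup\Q)=\cbar\sm(\ov D\cup\PP).$$
For Jordan curves in $S$, the words ``non-peripheral'' and ``homotopic'' mean
the same within $\cbar\sm\PP$ as within $\cbar\sm\Q$. For the first word, this
is because each $D_j$ contains at least two points of $\PP$ and two points of
$\Q$. As for the second, a homotopy within either space avoids $\PP\sm D$ and
one point of each $D_j$. The inclusion of $S$ in the complement of these points
is a homotopy equivalence. So in both cases ``homotopic'' means ``homotopic
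within $S$''.

Let $\g\in\G_0$. By Lemma \ref{B}, $B^{-1}(\g)$ consists of $\g$ and of curves
in $U\sm A\subset\De$. By \eqref{star}, the non-peripheral components of
$H^{-1}(\g)$ are exactly those of $G^{-1}(\g)$. They lie in
$G^{-1}(S)\subset S$, and $H=G$ on them. Hence $\G_0$ is a stable multicurve of
$G$, with the same matrix $W_0$. By hypothesis its spectral radius is less than
$1$.
\end{proof}

\section{Invariant rays}

Assume that $G$ has no Thurston obstruction. Since $\#\Q\ge5$, Theorem
\ref{thurston} applies to $H$. We obtain a postcritically finite rational map
$R$ and homeomorphisms $\phi,\psi$, isotopic rel $\Q$, with
\begin{equation}\label{real}
\phi\circ B\circ G=R\circ\psi .
\end{equation}

\begin{lemma}\label{rays}
We can choose $\phi$ and $\psi$ so that $\phi(I_j)=\psi(I_j)$ for all $j$.
\end{lemma}

\begin{proof}
Set $p_j'=\phi(p_j)$, $q_j'=\phi(q_j)$ and $X=\cbar\sm\phi(\Q)$. By a {\em
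$j$-leg} we mean an arc from $q_j'$ to $p_j'$, with interior in $X$, that is
homotopic to $\phi(I_j)$ through paths with these endpoints and with interior
in $X$. As $R$ is locally injective at $q_j'$, every $j^+$-leg $\alpha$ has a
unique lift $\alpha^*$ under $R$ that starts at $q_j'$. The lift
$\phi(I_{j^+})^*=\psi(I_j)$ is a $j$-leg. Since homotopies lift, $\alpha^*$ is
always a $j$-leg.

\medskip
{\noindent\bf 1. A periodic leg.} Fix $j$, let $m$ be its period, and write
$f=R^m$, $p=p_j'$, $q=q_j'$. Both points are fixed by $f$, and only $p$ is
critical. We use two standard consequences of postcritical finiteness
\cite[Cor.~14.5, Thm.~9.3]{Mi}. First, $q$ is repelling. Second, on the Fatou
component $\Omega$ of $p$ the B\"ottcher coordinate $\Omega\to\D$ conjugates
$f$ to $z\mapsto z^d$, with $d\ge2$. In particular
$\Omega\cap\phi(\Q)=\{p\}$. Let $\Sigma$ be a small linearizing disc around
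$q$. We will find an internal ray of $\Omega$ whose closure is an $f$-invariant
$j$-leg.

Let $\pi:\D\to X$ be a universal covering, and let $\wt\alpha$ be a lift of the
interior of a $j$-leg $\alpha$. It begins in a component $\wt\Sigma$ of
$\pi^{-1}(\Sigma)$ and ends in a component $\wt\Omega$ of $\pi^{-1}(\Omega)$.
An arc from $q$ to $p$ with interior in $X$ is a $j$-leg exactly when it has a
lift that begins in $\wt\Sigma$ and ends in $\wt\Omega$.

The map $f:f^{-1}(X)\to X$ is a covering, $f^{-1}(X)\subset X$, and the lift of
$\alpha$ under $f$ from $q$ is again a $j$-leg. So there is a holomorphic map
$h:\D\to\D$ with $f\circ\pi\circ h=\pi$ such that $\pi(h(\wt\alpha))$ is the
interior of that leg, and $h(\wt\alpha)$ begins in $\wt\Sigma$ and ends in
$\wt\Omega$. By connectedness,
$$h(\wt\Sigma)\subset\wt\Sigma,\qquad h(\wt\Omega)\subset\wt\Omega .$$
On $\wt\Sigma$, the map $h$ covers the inverse branch of $f$ that fixes $q$.
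Thus $\pi(h^n(z))\to q$ for any $z\in\wt\Sigma$.

The logarithm of the B\"ottcher coordinate identifies $\wt\Omega$ with the left
half-plane, and there $h(w)=(w+2\pi il)/d$ for some integer $l$. So some
horizontal half-line $\wt\rho$ is mapped onto itself by $h$. It projects to an
$f$-invariant internal ray. Let $\sigma\subset\wt\rho$ be the segment from a
point $w$ to $h(w)$. The segments $h^n(\sigma)$, $n\ge0$, make up the outer end
of $\wt\rho$. By the Schwarz lemma they stay at bounded hyperbolic distance
from $h^n(z)$. Since $q$ is a puncture of $X$, it follows that
$\pi(h^n(\sigma))\to q$ and that $h^n(\sigma)\subset\wt\Sigma$ for large $n$.
Hence the ray lands at $q$, and its closure $\rho_j$ is a $j$-leg with
$f(\rho_j)=\rho_j$.

\medskip
{\noindent\bf 2. Adjusting $\phi$ and $\psi$.} Do this for one index in each
cycle, and define the other legs by $\rho_{j^-}=\rho_j^*$. This is consistent,
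since after a full turn we return to the invariant leg we started from. Apart
from its endpoint $q_j'$, which lies in the Julia set, $\rho_j$ is contained in
the Fatou component of $p_j'$. These components are distinct, and so are the
points $q'_j$. So the legs $\rho_j$ are pairwise disjoint.

By (A2) we can change $\phi$ by an isotopy rel $\Q$ so that $\phi(I_j)=\rho_j$
for all $j$. Lifting this isotopy changes $\psi$, also rel $\Q$, and preserves
\eqref{real}. Then $\psi(I_j)=\phi(I_{j^+})^*=\rho_{j^+}^*=\rho_j$.
\end{proof}

\section{Proof of Theorem \ref{embed}}\label{back}

Take $\phi,\psi$ as in Lemma \ref{rays}. We modify them inside $D$ to get a
c-equivalence $(\Phi,\Psi)$.

\medskip
{\noindent\bf 1. Definition of $\Phi$.} The map $\phi\circ B$ sends
$\cbar\sm\ov U$ homeomorphically onto $\cbar\sm\phi(I)$, and
$$\phi\circ B(\partial U_j)=\phi(I_j)=\psi(I_j)\subset\psi(D_j).$$
So we can choose Jordan discs $N_j$, with
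$U_j\subset\subset N_j\subset\subset D_j$, so close to $U_j$ that the Jordan
disc $N_j'=\phi\circ B(N_j\sm U_j)$ satisfies
\begin{equation}\label{room}
N_j'\subset\subset\psi(D_j).
\end{equation}
Set $\Phi=\phi\circ B$ outside $N$. Extend it by homeomorphisms $N_j\to N_j'$
that are conformal near $a_j$ and send $p_j$ to $\phi(p_j)$. Then $\Phi$ is a
homeomorphism of $\cbar$, equal to $\phi$ outside $D$.

\medskip
{\noindent\bf 2. Definition of $\Psi$.} Set $\Psi=\psi$ outside $D$ and
$\Psi=\Phi$ on $\ov N$. By \eqref{room}, $\Psi$ extends over the annuli
$D_j\sm\ov{N_j}$ to a homeomorphism of $\cbar$.

\medskip
{\noindent\bf 3. The isotopy class.} Let
$\Q_0=(\PP\sm D)\cup\{p_1,\dots,p_k\}$. By (A3), $\Phi$ is isotopic to $\phi$
and $\Psi$ is isotopic to $\psi$, both rel $\Q_0$. So $\Phi^{-1}\circ\Psi$ is
isotopic to the identity rel $\Q_0$, and it is the identity on $\ov N$. By
(A4), after composing $\Psi$ with suitable Dehn twists in the annuli
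$D_j\sm\ov{N_j}$, the maps $\Phi$ and $\Psi$ are isotopic rel
$\ov N\cup(\PP\sm D)=\ov N\cup\PP$. The twists do not change $\Psi$ outside $D$
or on $\ov N$.

\medskip
{\noindent\bf 4. The map $F$.} Set $F=\Phi\circ G\circ\Psi^{-1}$. Then
$\PP_F=\Phi(\PP)$, and $F=\Phi\circ G\circ\Phi^{-1}$ on $\Phi(\ov N)$. Hence
$F$ is a sub-hyperbolic semi-rational map, $(\Phi,\Psi)$ is a c-equivalence
from $G$ to $F$, and all points of $\Phi(\ov N)$ are attracted to $\PP_F'$. The
compact set $C=F^{-1}(\Phi(\ov N))$ is therefore disjoint from $K_F$.

Let $z=\Psi(x)$ be a point outside $C$. Then $G(x)\notin\ov N$, so $x\notin D$
by \eqref{discs}. Using \eqref{real},
$$F(z)=\Phi(G(x))=\phi\circ B\circ G(x)=R(\psi(x))=R(z).$$
So $F=R$ on the neighborhood $\cbar\sm C$ of $K_F$. \qed

\section{Necessity and uniqueness}\label{rest}

Let $g$ be a rational map c-equivalent to $G$. Each critical orbit of $g$ is
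finite or converges to an attracting cycle, and the Fatou set is not empty. For
such a map the Fatou set is the union of the attracting basins, and the Julia
set has zero area (see \cite[\S19]{Mi} and \cite[Thm.~3.9]{Mc}). Every
attracting cycle attracts a critical point, and so lies in $\PP_g$. Thus:
\begin{equation}\label{ae}
\text{\em almost every orbit of $g$ converges to an attracting cycle contained
in $\PP_g$.}
\end{equation}

\begin{proof}[Proof of necessity]
A c-equivalence carries multicurves to multicurves and preserves transition
matrices. So it suffices to consider a multicurve $\G$ of $g$, with matrix $W$.
Thicken its curves to disjoint annuli whose closures avoid $\PP_g$. Let $E$ be
the union of these annuli, and let $v>0$ be the vector of their moduli. By
\eqref{ae} and dominated convergence, the spherical area of $g^{-n}(E)$ tends
to $0$.

The components of $g^{-n}(E)$ are disjoint annuli. The moduli of those
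homotopic to $\g\in\G$ add up to at least $(W^nv)_\g$. Every Jordan curve
homotopic to $\g$ separates two fixed pairs of points of $\PP_g$, so its
spherical length is at least some $\ell>0$. By the length--area inequality,
$$(W^nv)_\g\ \le\ \ell^{-2}\operatorname{area}\bigl(g^{-n}(E)\bigr)
\longrightarrow0 .$$
Hence $W$ has spectral radius less than $1$.
\end{proof}

\begin{proof}[Proof of uniqueness]
Let $(\phi_0,\phi_1)$ be a c-equivalence from $g$ to another rational map
$\wt g$. Shrink the neighborhood $O$ so that $g(O)\subset O$ and $\phi_0$ is
conformal near $\ov O$. Only finitely many points of $\PP_g$ lie outside $O$.
By an isotopy rel $\PP_g\cup\ov O$ we first make $\phi_0$ conformal near each
of them, using (A3), and then make it a diffeomorphism, using (A1). We lift
this isotopy to adjust $\phi_1$.

Lifting the isotopy from $\phi_0$ to $\phi_1$ repeatedly, we get
homeomorphisms $\phi_n$ with
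$$\phi_n\circ g=\wt g\circ\phi_{n+1},\qquad \phi_n=\phi_0\ \text{ on }O .$$
They are quasiconformal with the same maximal dilatation as $\phi_0$. So a
subsequence converges to a quasiconformal homeomorphism $\phi$. Let $O'$ be a
forward invariant neighborhood of all attracting cycles of $g$, on which
$\phi_0$ is conformal. Then $\phi_n$ is conformal on $g^{-n}(O')$, and by
\eqref{ae} these open sets increase to a set of full measure. Hence $\phi$ is a
M\"obius map. The identity $\phi\circ g=\wt g\circ\phi$ holds on $O$, and
therefore everywhere.
\end{proof}

This completes the proof of Theorem \ref{main}.

\appendix
\section{Facts about isotopy}

Here $Z$ denotes a finite subset of $\cbar$.

\begin{enumerate}
\item[(A1)] {\em Smoothing.} Let $C\subset\cbar$ be compact, and let $\xi$ be a
homeomorphism of $\cbar$ that is a diffeomorphism near every point outside the
interior of $C$. Then $\xi$ is isotopic rel $Z\cup(\cbar\sm C)$ to
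diffeomorphisms that are arbitrarily close to $\xi$ in the uniform metric. This
is \cite[Thm.~B]{Ha}, with the refinements stated after it. The points of $Z$
are taken among the vertices of the triangulation used there, which the isotopy
does not move.

\item[(A2)] {\em Arcs.} Let $\#Z\ge3$, and let $\alpha_1,\dots,\alpha_k$ be
disjoint arcs, each meeting $Z$ exactly in its two endpoints. If
$\beta_1,\dots,\beta_k$ is another such system, and each $\beta_j$ is homotopic
to $\alpha_j$ in the sphere punctured at $Z$, then an isotopy of $\cbar$ rel
$Z$ carries every $\alpha_j$ onto $\beta_j$. Also, a multicurve in $\cbar\sm Z$
can be moved by an isotopy so that each of its curves meets
$\bigcup\alpha_j$ in the least number of points allowed by its homotopy class.
See \cite{Ep} and \cite[\S1.2, \S2.3]{FM}.

\item[(A3)] {\em Alexander's trick.} A homeomorphism of a closed disc that
fixes the boundary pointwise and fixes one interior point is isotopic to the
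identity rel the boundary and that point \cite[\S2.2]{FM}.

\item[(A4)] {\em Twists.} Let $\#Z\ge3$. Let $N_1,\dots,N_k$ be Jordan discs
whose closures are disjoint from each other and from $Z$, and let $p_j\in N_j$.
Suppose that a homeomorphism of $\cbar$ is the identity on $\ov N\cup Z$ and is
isotopic to the identity rel $Z\cup\{p_1,\dots,p_k\}$. Then it is isotopic rel
$\ov N\cup Z$ to a product of powers of Dehn twists, supported in any
prescribed disjoint outer collars of the curves $\partial N_j$ that avoid $Z$
\cite[Thm.~3.18]{FM}.
\end{enumerate}

\end{document}
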